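\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Cauchy Kernels and Critical Finitely Dependent Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $2$-dependent $3$-coloring and the $1$-dependent $4$-coloring of Holroyd and Liggett are finitary factors of iid processes with tower function tails on the coding radius. No proper coloring of the integers can do better. The optimal tail is therefore attained for every pair $(k,q)$ for which a stationary $k$-dependent $q$-coloring exists. This includes the two critical pairs, where the mean coding radius was conjectured to be infinite. The proof writes the cylinder probabilities as integrals of Cauchy kernels on the sphere, and deduces that each coloring becomes a $2$-block-factor when its sites are grouped into long blocks.
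\end{abstract}

\maketitle

\section{Introduction}

A \df{$q$-coloring} is a random sequence $X=(X_i)_{i\in\Z}$ with values in $\{1,\dots,q\}$ and with $X_i\ne X_{i+1}$ for all $i$. There are two standard senses in which a stationary coloring can be local. The first concerns its law: $X$ is \df{$k$-dependent} if $(X_i)_{i<0}$ is independent of $(X_i)_{i\ge k}$. The second concerns how it can be generated. We call $X$ a \df{finitary factor} of an iid process $U$ if it has the law of $F(U)$, where $F$ commutes with translations and $F(U)_0$ is determined by $U_{-R},\dots,U_R$ for an almost surely finite $R$. The least such $R$ is the \df{coding radius}. If $R$ is bounded then $X$ is a \df{block-factor}.

Each notion is well understood separately. Holroyd and Liggett \cite{HL} constructed a stationary $2$-dependent $3$-coloring and a stationary $1$-dependent $4$-coloring, both reversible and symmetric in the colors. With a theorem of Schramm \cite{HSW}, this shows that a stationary $k$-dependent $q$-coloring exists precisely when
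\begin{equation}\label{range}
k\ge1,\qquad q\ge3,\qquad (k,q)\ne(1,3).
\end{equation}
Holroyd, Schramm and Wilson \cite[Theorem 1]{HSW} showed that every finitary $q$-coloring has $\P(R>r)\ge 1/\tower(Cr)$ for large $r$, and that for $q\ge3$ this is attained up to the value of $C$. Here $\tower(r)$ is the result of applying $\exp$ to the number $1$ a total of $\lfloor r\rfloor$ times.

It is harder to combine the two. Holroyd \cite{H} expressed the $4$-coloring of \cite{HL} as a finitary factor with a power law tail. Holroyd, Hutchcroft and Levy \cite{HHL} used Mallows permutations to obtain exponential tails, together with a countable Markov representation, for $(k,q)=(1,5),(2,4),(3,3)$ and all larger pairs. Their construction degenerates at the two remaining pairs $(1,4)$ and $(2,3)$. They regarded these as critical points of a phase transition, and conjectured that every finitary coloring with these parameters has $\E R=\infty$. Spinka \cite{S} later proved that all stationary finitely dependent processes with countably many values are finitary, and obtained $\P(R>r)\le 8/r$ for the $4$-coloring. For recent work on finitely dependent colorings, and their role in distributed quantum computing, see \cite{CT,FLS}.

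We show that the critical colorings attain the smallest tail available to any coloring.

\begin{thm}\label{main}
The $2$-dependent $3$-coloring and the $1$-dependent $4$-coloring of \cite{HL} can each be expressed in both of the following ways:
\begin{enumerate}[(i)]
\item as a finitary factor of an iid process with $\P(R>r)\le 1/\tower(cr)$ for some $c>0$ and all $r>0$;
\item as a function of a stationary Markov chain on a countable set, whose return times have exponential tails.
\end{enumerate}
In particular, a stationary $k$-dependent $q$-coloring satisfying (i) and (ii) exists for every pair $(k,q)$ in \eqref{range}.
\end{thm}

By the results quoted above, neither the range of $(k,q)$ nor the form of the tail in (i) can be improved. For the last assertion we simply leave surplus colors unused, so we make no claim of symmetry among five or more colors.

The theorem rests on the following fact. Although neither coloring is a block-factor, each can be sampled exactly by a rule of bounded range once $\Z$ has been cut into long bounded intervals. The cuts leave no trace in the output.

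\begin{thm}\label{blocks}
Consider either coloring of \cite{HL}. There are an integer $M$ and measurable maps $F_\ell\colon[0,1]^2\to\{1,\dots,q\}^\ell$, for $\ell\ge M$, with the following property. Let $(s_j)_{j\in\Z}$ be any integers with $s_{j+1}-s_j\ge M$, and let $(U_j)_{j\in\Z}$ be iid uniform on $[0,1]$. Then the process defined by
\[
(X_{s_j},\dots,X_{s_{j+1}-1})=F_{s_{j+1}-s_j}(U_j,U_{j+1}),\qquad j\in\Z,
\]
has the law of the coloring.
\end{thm}

\subsubsection*{Outline of proof}
Nearly all of the work concerns the $3$-coloring. We write the probability of a word $w$ as a matrix element of a product $T_w$ of operators. Such representations of finitely dependent processes are classical; see \cite{dV} and also \cite{HL,FLS}. Ours is by explicit compact operators on the sphere. Suppose that, for every $w$ of some fixed length, we can write $T_w$ as an integral of rank one operators in such a way that the pieces from any two windows pair nonnegatively across any word between them. Then the pieces can be used as hidden variables, and finite dependence makes them independent. This gives Theorem~\ref{blocks}.

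If $w$ has no long runs $1212\cdots$, then $T_w$ is nearly of rank one and the decomposition is easy. Long runs are the difficulty. A run of length $n$ has probability $2^n/(n+2)!$, and it acts by repeated integration, which is far from rank one. We decompose it exactly, into vectors that we call states. Explicit estimates show that states pair nonnegatively across words with boundedly many runs. To pass to arbitrary words we show that a state which has travelled far enough is close to a positive combination of vectors coming from actual words. For these, positivity follows from the buildings of \cite{HL}.

\subsubsection*{Outline of the paper}
Section~\ref{sec:words} proves inequalities for the cylinder probabilities. Sections~\ref{sec:sphere} and \ref{sec:states} introduce the operators and the states. Sections~\ref{sec:links} and \ref{sec:chains} establish positivity. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open problems.

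We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities up to positive constant factors.

\section{Words, runs, and buildings}\label{sec:words}

Words have letters in $\{1,2,3\}$ and are proper (adjacent letters differ) unless we say otherwise. We write $\bar w$ for the reversal of $w$, $\hat w_i$ for $w$ with its $i$th letter deleted, and $w[i,j]$ for the \df{subword} $w_i\cdots w_j$. Let $B(w)$ be the number of orders in which the letters of $w$ can be deleted with the word remaining proper throughout. These are the proper buildings of \cite{HL}, read backwards. The $3$-coloring gives a word of length $n$ probability
\[
P(w)=\frac{2B(w)}{(n+2)!}>0,
\]
and $P=0$ on improper words. By \cite{HL},
\begin{align}
(n+2)P(w)&=\sum_{i=1}^nP(\hat w_i)\qquad(n\ge1),\label{rec}\\
\sum_{a,b}P(vabw)&=P(v)P(w).\label{dep}
\end{align}
A position $i$ is a \df{corner} of $w$ if $w_{i-1},w_i,w_{i+1}$ are distinct. A word without corners is \df{alternating}. A \df{run} is a maximal alternating subword. Thus consecutive runs overlap in one corner.

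\begin{lemma}\label{quarter}
If position $2$ is a corner of $w$, then $P(w)\ge\frac14P(\hat w_1)$.
\end{lemma}

\begin{proof}
For distinct $a,b,c$ and a word $w=cw'$ of length $n$, put
\[
D_{ab}(w)=P(abw)-\tfrac14P(bw),\qquad E_{ab}(w)=\tfrac34P(bw)+\tfrac12P(aw)-P(abw).
\]
We show by induction on $n$ that both are nonnegative. For $n=1$ this holds because $P(abc)=\frac1{10}$ and $P(bc)=\frac16$. For $n\ge2$ apply \eqref{rec} to each term. Deletions inside $w'$ contribute nonnegatively by induction. Since $P(aw)+P(bw)=P(w)$, we get
\begin{align*}
(n+4)D_{ab}(w)&\ge\tfrac12P(cw')+P(abw')-\tfrac14P(bw'),\\
(n+4)E_{ab}(w)&\ge\tfrac34P(bw')-P(abw').
\end{align*}
If $w'$ begins with $b$, the right sides are clearly nonnegative. If it begins with $a$, they equal $E_{cb}(w')$ and $D_{cb}(w')$.
\end{proof}

\begin{lemma}\label{fill}
If $w$ uses all three colors and its end letters differ, then its interior letters can be deleted in some order with the word remaining proper.
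\end{lemma}

\begin{proof}
This is clear for length $3$. For a longer word it suffices to find a corner whose color also occurs elsewhere, and delete it. Take any corner $i$, and suppose that its color occurs only once. One of its neighbors, say $i+1$, is interior, and is then also a corner. If the color of $i+1$ occurred only once too, the word would have the form $abca$, which is excluded.
\end{proof}

We next stop the deletions at a random time. Fix $p\in(0,1)$. For $A\subseteq\{1,\dots,n\}$ let $w_A$ be the possibly improper word formed by the letters in $A$. Let $b_w(A)$ be the probability that $w$ remains proper when the other letters are deleted in a uniformly random order. This is a product over the gaps of $A$, each factor depending only on the letters in the gap and those bounding it. Define
\[
W_w(A)=p^{|A|+2}(1-p)^{n-|A|}\,b_w(A)\,P(w_A).
\]
Since $\sum_{|A|=j}(n-j)!\,b_w(A)B(w_A)=B(w)$, we have
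\begin{equation}\label{binom}
\sum_{|A|=j}W_w(A)=\binom{n+2}{j+2}p^{j+2}(1-p)^{n-j}P(w).
\end{equation}
So the total weight lies between $p^2P(w)$ and $P(w)$, and is asymptotic to $P(w)$ as $n\to\infty$.

Call an interval $[i,j]$ \df{rich} if its interior contains five disjoint triples of consecutive positions, each showing all three colors. Let $A=A_-\cup A'\cup A_+$, where $\max A_-=i$, $\min A_+=j$, $A'\subseteq(i,j)$, and $w_{A_\pm}$ are proper. Then
\[
W_w(A)=p^{-2}\,W_{w[1,i]}(A_-)\,W_{w[j,n]}(A_+)\;\omega(A')\,\frac{P(w_A)}{P(w_{A_-})P(w_{A_+})},
\]
where $\omega$ depends only on $w[i,j]$ and $p$, and $\sum_{A'}\omega(A')\le1$. Let $A_{ab}$ consist of the position of $a$ in the second triple and that of $b$ in the fourth. By Lemma~\ref{fill} there is $\omega_0>0$, depending only on $p$ and an upper bound for $j-i$, such that $\omega(A_{ab})\ge\omega_0$ whenever $w_iabw_j$ is proper. In each such case we declare a portion $\omega_0$ of $\omega(A_{ab})$ to be \df{marked}. By \eqref{dep}, the total marked weight for given $A_\pm$ is exactly
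\begin{equation}\label{marked}
\omega_0\,p^{-2}\,W_{w[1,i]}(A_-)\,W_{w[j,n]}(A_+).
\end{equation}
By \eqref{dep} again, this is at least $\omega_0$ times the total weight of the sets with $|A'|\ge2$.

\begin{lemma}[Gluing]\label{glue}
Let $w$ have length $n$.
\begin{enumerate}[(i)]
\item If $i<j$ are corners with at least $17$ corners strictly between them, then $P(w)\gtrsim P(w[1,i])\,P(w[j,n])$, with a constant depending only on $j-i$.
\item If $j$ is a corner, then $P(w)\gtrsim P(w[j,n])$, with a constant depending only on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=0.9$, and let $v$ have a corner at position $2$. If $1\notin A$ then $b_v(A)\le b_{\hat v_1}(A)$. So by Lemma~\ref{quarter} these sets have total weight at most $0.1P(\hat v_1)\le0.4P(v)$. The sets containing $1$ therefore have weight at least $0.41P(v)\ge0.1P(\hat v_1)$. Apply this to $w[j-1,n]$ and to the reversal of $w[1,i+1]$, and sum \eqref{marked} for the rich interval $[i+1,j-1]$. This proves (i). For (ii), prepend $20$ letters to $w$, each creating a corner, and apply (i) with $i=2$.
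\end{proof}

\begin{lemma}[Loss of memory]\label{memory}
Fix an integer $D$ and words $v,v'$. Let $|w|\to\infty$ through words that have a corner among every $D$ consecutive positions and make $vwv'$ proper. Then
\[
\frac{P(vwv')\,P(w)}{P(vw)\,P(wv')}\to1 .
\]
\end{lemma}

\begin{proof}
Choose $\beta|w|$ disjoint rich intervals of bounded length in $w$, where $\beta>0$ depends only on $D$. Take $1-p=\beta/5$ and use the same $\omega_0$ in each interval. For each word of the pair $(vwv',w)$, independently sample a set $A$ together with its marks, with probability proportional to weight.

Call an interval open if $A$ contains its endpoints and at least two of its interior points. By \eqref{binom}, with probability tending to $1$ at least half of the intervals are open in both samples. Given that an interval is open, and given everything outside it, it is marked with probability at least $\omega_0$. So the pairs of samples that have a common marked interval carry total weight $(1-o(1))P(vwv')P(w)$.

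Likewise, for the pair $(vw,wv')$ they carry weight $(1-o(1))P(vw)P(wv')$. These two weights are equal, because by \eqref{marked} we may exchange the parts of the two samples to the right of the first common mark.
\end{proof}

\section{Operators on the sphere}\label{sec:sphere}

Write $\bx=(x_1,x_2,x_3)$ for a point of the unit sphere, and $\bp_a$ for the point with $x_a=1$. Integrals over the sphere are with respect to the uniform probability measure. Let $\cH_a$ be the real Hilbert space of complex $L^2$ functions that transform like $x_a$ under the half-turns about the coordinate axes and satisfy $f(-\bx)=-\overline{f(\bx)}$. On $\cH_a$ we use the $L^2$ norm, together with the real, nondegenerate, indefinite bilinear form $\ip{f,g}=\int fg$. The \df{mass} of $f\in\cH_a$ is $\ip f=\ip{x_a,f}$, and $f\otimes g$ is the operator $h\mapsto\ip{g,h}f$.

Let $A_1,A_2,A_3$ be the integral operators whose kernels are the components of
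\[
\mathbf A(\bx,\bx')=\frac{\bx-\bx'+i\,\bx\times\bx'}{1-\bx\cdot\bx'}.
\]
For distinct $a,b,c$ define operators from $\cH_b$ to $\cH_a$ by
\[
T_{ab}=-i\sgn(abc)\,A_c,\qquad M_{ab}f=-i\sgn(abc)\,x_cf,
\]
where $\sgn(abc)$ is the sign of the permutation, and put $T_{aa}=0$. The transposes of $T_{ab}$ and $M_{ab}$ under the bilinear form are $T_{ba}$ and $-M_{ba}$. The construction is symmetric in the colors, where a transposition acts by exchanging two coordinates and taking the complex conjugate. For a word $w$ of length $n\ge1$ set
\[
T_w=T_{w_1w_2}\cdots T_{w_{n-1}w_n},\qquad f_w=T_wx_{w_n}.
\]

The kernels are continuous off the diagonal and are $O(1/|\bx-\bx'|)$. We use the following standard consequences. Each $T_{ab}$ is compact. The kernel of a product of two of them has the same two properties, and is moreover continuous as a map from $\bx'$ into $L^2$. Such a product is therefore Hilbert--Schmidt, and bounded from $L^1$ to $L^2$. A product of three or more has a continuous kernel.

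From now on we abbreviate $x=x_3$ and use the complex coordinate
\[
\xi=\frac{x_1-ix_2}{1+x},\qquad\text{so that}\qquad x_1-ix_2=(1+x)\xi,\quad x_1+ix_2=(1-x)/\xi .
\]
The kernel of $A_3$ is $(\xi'+\xi)/(\xi'-\xi)$. Expanding it as a geometric series gives, for $j\ge1$,
\begin{equation}\label{modes}
A_3\bigl(\varphi(x)\xi^j\bigr)=\xi^j\int_{-1}^x\varphi,\qquad A_3\bigl(\varphi(x)\xi^{-j}\bigr)=-\xi^{-j}\int_x^1\varphi,
\end{equation}
and $A_3\varphi=\frac12(\int_{-1}^x\varphi-\int_x^1\varphi)$. Hence, using rotational symmetry for $c=1,2$,
\begin{equation}\label{dbar}
\bar\partial(A_cf)=f\,\bar\partial x_c .
\end{equation}
A function on the sphere annihilated by $\bar\partial$ is constant, so it vanishes if it transforms like some $x_a$.

\begin{prop}\label{rep}
For every word $w$ we have $\ip{f_w}=P(w)$. The vectors $f_w$ with $w_1=a$ span a dense subspace of $\cH_a$.
\end{prop}

\begin{proof}
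We claim that for $a\ne b\ne c$,
\begin{equation}\label{local}
T_{ab}T_{bc}=T_{ac}+M_{ab}T_{bc}-T_{ab}M_{bc},\qquad 2T_{ab}x_b=x_a+M_{ab}x_b.
\end{equation}
The second identity follows from \eqref{modes} and symmetry. For the first, let $T_{ab}$ and $T_{bc}$ be multiples of $A_j$ and $A_k$, and let $f\in\cH_c$. By \eqref{dbar}, the function $A_jA_kf-x_jA_kf+A_k(x_jf)$ is annihilated by $\bar\partial$, so it vanishes. This settles the case $a=c$. If $a\ne c$, use also the identity $\bx'\times\mathbf A=i\mathbf A+i\bx'$ and the fact that $\int x_bf=0$. They give $A_a(x_cf)-A_c(x_af)=i\sgn(abc)A_bf=T_{ac}f$, as required.

Apply the first identity of \eqref{local} at each interior letter of $w$, and the second at the last letter. The sum telescopes to
\begin{equation}\label{frec}
nf_w=\sum_{i=2}^nf_{\hat w_i}+M_{w_1w_2}f_{\hat w_1}\qquad(n\ge2).
\end{equation}
By transposition and \eqref{local}, the last term has mass $\ip{f_{\hat w_1}}-2\ip{f_w}$. So $\ip{f_w}$ satisfies \eqref{rec}, and also $\ip{x_a}=\frac13$.

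By \eqref{frec}, the span of the $f_w$ is closed under the operators $M_{ab}$. It therefore contains $x_a$ and $ix_bx_c$ times every real polynomial in $x_b^2$ and $x_c^2$. These span all the polynomials in $\cH_a$.
\end{proof}

Thus $\ip{f_v,T_wf_{v'}}$ is the probability of the word obtained by joining $\bar v$, $w$ and $v'$ at their common end letters. By \eqref{dep} and density, for $f\in\cH_a$, $g\in\cH_b$ and $\ell\ge2$,
\begin{equation}\label{rankone}
\sum_{|z|=\ell}\ip{f,T_{azb}\,g}=\ip f\ip g .
\end{equation}

\section{States}\label{sec:states}

We now study a run in the colors $1$ and $2$. All definitions carry over to the other pairs of colors by symmetry.

Let $f^*(\bx)=f(x_1,-x_2,-x_3)$, so that $\xi^*=1/\xi$. Elements of $\cH_1$ and $\cH_2$ have the respective forms
\[
\Phi+\Phi^*\quad\text{and}\quad i(\Phi-\Phi^*),\qquad\text{where}\quad\Phi=\sum_{l\ge0}\varphi_l(x)\,\xi^{2l+1}
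\]
with real coefficients $\varphi_l$. In both spaces the bilinear form is $\sum_l\int_{-1}^1\varphi_l(x)\tilde\varphi_l(-x)\,dx$. By \eqref{modes}, both $T_{12}$ and $T_{21}$ replace each $\varphi_l$ by $\int_{-1}^x\varphi_l$.

Let $u=(s,\theta)\in(-1,1)\times(0,\pi)$, and write $\bar u=(-s,\theta)$ and $du=ds\,d\theta/\pi$. Let $e_0=1$ and $e_l=\sqrt2\cos l\theta$ for $l\ge1$. With a small absolute constant $\delta>0$, put
\[
V_l(s)=\Bigl(\frac{1+s}{1-s}\Bigr)^l\bigl(1+\delta l|s|\bigr)^{-3\sgn s},\qquad\text{so that } V_l(-s)=1/V_l(s).
\]
The \df{state} $\sigma_u^m$ of \df{margin} $m$, in $\cH_1$ or $\cH_2$, is the vector with coefficients
\[
\varphi_l(x)=V_l(s)\,e_l(\theta)\,\frac{(x-s)_+^m}{m!}.
\]
We say that it \df{belongs} to any run in the colors $1,2$. Continuing the run by one letter raises the margin by one. Exchanging the colors $1$ and $2$ replaces $\theta$ by $\pi-\theta$. A \df{mixture} is an integral of states against a finite nonnegative measure. For example, $x_1$ and $x_2$ have the single coefficient $\varphi_0=(1+x)/2$, so
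\begin{equation}\label{pure}
f_w=\tfrac12\int\sigma_u^{n-1}\,du\qquad\text{if $w$ is alternating of length $n$.}
\end{equation}
All margins are assumed to exceed a large absolute constant. In this section, implied constants do not depend on $u$ or $m$.

\begin{lemma}\label{factor}
\leavevmode
\begin{enumerate}[(i)]
\item If $w$ is alternating with $m+m'+3$ letters, then $T_w=\int\sigma_u^m\otimes\sigma_{\bar u}^{m'}\,du$.
\item Two states in the same space $\cH_1$ or $\cH_2$ have nonnegative pairing.
\item A state of margin greater than $m$ is a mixture of states of margin $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the orthonormality of the $e_l$ and the beta integral. For the others, we claim that for $s<r$,
\[
\Pi(s,\theta;r,\theta'):=\sum_l\frac{V_l(s)}{V_l(r)}\,e_l(\theta)e_l(\theta')\ge0 .
\]
It suffices that $V_{|l|}(s)/V_{|l|}(r)$ be a positive definite function of $l\in\Z$. Now
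\[
\frac{d}{ds}\log V_{|l|}(s)=\Bigl(\frac2{1-s^2}-3\delta\Bigr)|l|+3\delta\,\frac{l^2}{|l|+1/(\delta|s|)} .
\]
This is negative definite, since $|l|$ and $l^2/(l^2+b^2)$ are, and
\[
\frac{l^2}{|l|+a}=\frac2\pi\int_0^\infty\frac{l^2}{l^2+b^2}\,\frac{b^2}{a^2+b^2}\,db .
\]
The claim follows from Schoenberg's theorem. The pairing in (ii) equals $\Pi(s,\theta;-s',\theta')\,(-s-s')^{m+m'+1}/(m+m'+1)!$ if $s<-s'$, and vanishes otherwise. In (iii), a state of margin $m+j+1$ has mixing density $\Pi(s,\theta;r,\theta')(r-s)^j/j!$ on $r>s$.
\end{proof}

To estimate the states, write
\[
\Phi=\frac{(x-s)_+^m}{m!}\,\xi\,\Gamma(\zeta),\qquad\zeta=\frac{1+s}{1-s}\,\xi^2,\qquad\Gamma(\zeta)=\sum_l(1+\delta l|s|)^{-3\sgn s}e_l(\theta)\,\zeta^l .
\]
Put $\alpha=1-s$ and $\lambda=(x-s)_+/\alpha$. For $x>s$ we have
\begin{equation}\label{crude}
1-|\zeta|=\frac{2(x-s)}{(1-s)(1+x)}\ge\lambda,\qquad\text{and hence}\qquad|\Gamma(\zeta)-1|\lesssim(1-\lambda)\lambda^{-4}.
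\end{equation}
In particular the states are continuously differentiable and uniformly bounded. Their mass is $\ip{\sigma_u^m}=\alpha^{m+2}/(2(m+2)!)$.

If $\sigma\in\cH_a$ is a state, we call $T_{3a}\sigma$ its \df{exit vector}. We have
\begin{equation}\label{exit}
T_{31}\sigma_u^m=\tfrac12(\xi^{-1}+\xi)(\Phi-\Phi^*),\qquad T_{32}\sigma_u^m=\tfrac12(\xi^{-1}-\xi)(\Phi+\Phi^*),
\end{equation}
where $\Phi$ has margin $m+1$. Indeed, the right sides have no singularities, and by \eqref{dbar} both sides have the same image under $\bar\partial$.

\begin{lemma}\label{pole}
On the hemisphere $x\ge0$, the exit vector of $\sigma=\sigma_u^m$ equals
\[
\frac{\alpha^{m+1}}{2(m+1)!}\Bigl(\lambda^{m+1}+O\bigl((1-\lambda)\lambda^{m-5}\bigr)\Bigr).
\]
After division by $\ip\sigma$ it is bounded in $L^1$. As $m\to\infty$ it then tends weakly to $\frac12(\delta_{\bp_3}-\delta_{-\bp_3})$, and tends to zero uniformly outside any neighborhood of $\pm\bp_3$.

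If $z$ is a fixed word with at least four letters that ends in $3a$, then $T_z\sigma/\ip\sigma$ is bounded, and converges in norm as $m\to\infty$ to a limit independent of $u$. All of these convergences are uniform in $u$.
\end{lemma}

\begin{proof}
The term $\Phi$ in \eqref{exit} has the stated form by \eqref{crude}, since $|\xi|^2\le2(1-\lambda)$. The term $\Phi^*$ vanishes unless $x<-s$, in which case $\alpha\ge1$. By \eqref{crude} its contribution is then $O((-s-x)^{m-4}/(m+1)!)$, and $(-s-x)^{m-4}\le(1-x)(x-s)^{m-5}$. This proves the formula, and the limits follow from it. For the last part, recall that the kernel of two further steps is continuous into $L^2$.
\end{proof}

When two long runs meet, the relevant part of the sphere may be anywhere along the arc joining their poles. We therefore need a finer estimate on the quarter sphere
\[
Q=\{x\ge0,\ y\ge0\},\qquad\text{where } (y,t,x)=(x_1,x_2,x_3).
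\]
Put $R=\sqrt{1-y^2}$. For $x>s$ put
\[
\Lambda=\frac{x-s}{R-s}\in(0,1],\qquad\ve=\bigl(\sqrt{1-\Lambda}+1/m\bigr)\Lambda^{-N},
\]
where $N$ is a sufficiently large absolute constant.

\begin{lemma}\label{arc}
For each state there are functions $\psi_\pm(x)\ge0$, vanishing for $x\le s$, with the following properties.
\begin{enumerate}[(i)]
\item On $Q$ we have
\[
\Phi+\Phi^*=\xi\,\psi_+(x)\bigl(1+O(\ve)\bigr),\qquad\Phi-\Phi^*=\xi\,\psi_-(x)\bigl(x+O(\ve R)\bigr).
\]
\item Fix $y$ with $R>s$, and weight arc length on the corresponding semicircle of $Q$ by $\psi_\pm(x)$ or by $(1-x^2)\psi_\pm(x)$. Under the resulting probability measure, $\E\ve^2\lesssim m^{-1/2}$ and $\P(x\ge R/2)\gtrsim1$.
\item With superscripts denoting margins, $x\,\psi_-^{m+1}(x)\asymp\int_0^x\psi_+^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(\zeta)=\sum_le_l(\theta)\zeta^l$ is real on the reals, and has real part at least $1-1/\sqrt2$ in the unit disc. By the Schwarz--Pick lemma and Cauchy's estimates, for $0<\rho\le1$ and $0\le j\le4$,
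\begin{equation}\label{pick}
|F^{(j)}(\zeta)|\lesssim\frac{(\rho+|1-\zeta|)^2}{\rho\,(1-|\zeta|)^{j+1}}\,F(1-\rho).
\end{equation}
Let $G$ be a gamma random variable of shape $3$. Then
\[
\Gamma(\zeta)=(1+\delta|s|\,\zeta\partial_\zeta)^3F(\zeta)\quad(s<0),\qquad\Gamma(\zeta)=\E F(e^{-\delta sG}\zeta)\quad(s\ge0).
\]
Set $\gamma(x)=\Gamma(|\zeta|)$. If $s<0$ then $1-|\zeta|\asymp x+|s|$. If $s\ge0$ then $1-e^{-\delta sG}|\zeta|$ lies between constant multiples of $\min(1,G)(x+s)$ and $\max(1,G)(x+s)$. So \eqref{pick} shows, provided $\delta$ is small, that
\begin{equation}\label{gamma}
\gamma(x)\asymp F\Bigl(1-\frac{x+|s|}2\Bigr),\qquad\frac{x+|s|}{x'+|s|}\lesssim\frac{\gamma(x)}{\gamma(x')}\lesssim\frac{x'+|s|}{x+|s|}\quad(x\le x').
\end{equation}
Let $p_\pm=(\pm x-s)_+^m/m!$, and define $\psi_+=\gamma\,(p_++p_-)$ and $\psi_-=\gamma\,(p_+-p_-)/x$. Since $(x+|s|)/(x'+|s|)\ge(x-s)/(x'-s)$ for $s<x\le x'$, part (iii) follows from \eqref{gamma} by integration.

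For (i), put $\rho=(R+|s|)/2$ and $\tau=|t|/(\rho\sqrt{1-s})$. We have $x+|s|\ge2\Lambda\rho$. Also $t^2\le2R(R-s)(1-\Lambda)$ and $R-s\le2\rho(1-s)$, so $\tau^2\le8(1-\Lambda)$. The shorter circular arc from $|\zeta|$ to $\zeta$ has length at most $\pi|\zeta||t|/\sqrt{1-x^2}$. Since $|\zeta|^2\le|\zeta|\le(1-x)/(1-s)$, this is at most $\pi\tau\rho$. Integrate \eqref{pick} along this arc, using $\E G^{-2}<\infty$ when $s\ge0$. We obtain
\[
|\Gamma(\zeta)-\gamma(x)|\lesssim\tau\,\Lambda^{-N}\gamma(x).
\]

Next, $\Phi^*=\xi\,p_-\,\xi^{-2}\Gamma(\zeta^*)$ vanishes unless $x<-s$. In that case let $d=1-x/|s|$. Then $|\xi^{-2}-1|$ and $|\zeta^*-|\zeta||$ are $O(Rd^{-2})$, while $1-|\zeta^*|\ge|s|d\ge\Lambda\rho d$. Integrating \eqref{pick} along the segment from $|\zeta|$ to $\zeta^*$ gives
\[
|\xi^{-2}\Gamma(\zeta^*)-\gamma(x)|\lesssim(R/\rho)(\Lambda d)^{-N}\gamma(x).
\]
Let $\chi=\min\{1,mx/(x+|s|)\}$. We have $p_-\le d^mp_+$, $R/\rho\lesssim\tau+x/\rho$, and $(x/\rho)d^{m-N}\lesssim\chi/m$. Therefore, in all cases,
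\[
\bigl|\Phi\pm\Phi^*-\xi\gamma\,(p_+\pm p_-)\bigr|\lesssim|\xi|\,\gamma\,p_+\,\Lambda^{-N}(\tau+\chi/m).
\]
This implies (i), because $p_+-p_-\asymp\chi p_+$, and $\tau/\chi\le2R/(mx)$ whenever $\chi<1$.

For (ii), note that $\psi_-\asymp\gamma p_+/(x+2|s|/m)$, and that $p_+/\bigl((x+|s|)(x+2|s|/m)\bigr)$ is increasing. By \eqref{gamma}, both $\psi_\pm$ are increasing up to a constant factor, and
\[
\Lambda^{m+1}\lesssim\psi_\pm(x)/\psi_\pm(R)\lesssim m\,\Lambda^{m-2}.
\]
Write $x=R\cos\beta$, so that $1-x^2=y^2+R^2\sin^2\beta$. The weight of $\{\pi/6\le|\beta|\le\pi/3\}$ is at least a constant times that of $\{|\beta|\ge\pi/3\}$. This gives the second assertion.

For the first, let $|\beta|<\beta_0$ be the range in which $x>s$. On it we have $1-\Lambda\lesssim(\beta/\beta_0)^2$. So the set $\{1-\Lambda\le1/m\}$ carries a fraction $\gtrsim m^{-3/2}$ of this range, under either $d\beta$ or $(1-x^2)\,d\beta$. It follows that $\{1-\Lambda>m^{-1/2}\}$ contributes $O(m^{5/2}e^{-\sqrt m/2})$ to $\E\ve^2$. On its complement, $\ve^2\lesssim m^{-1/2}$.
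\end{proof}

The \df{profile} of a mixture $f\in\cH_a$ is its restriction to the arc from $\bp_a$ to $\bp_3$:
\[
\pr f(x)=f\bigl(\sqrt{1-x^2}\,\bp_a+x\,\bp_3\bigr),\qquad0\le x\le1 .
\]
For a state in $\cH_1$ we have $\Lambda=1$ on this arc, so $\pr\sigma\asymp|\xi|\psi_+$. By symmetry, all profiles are nonnegative.

\begin{lemma}\label{arcarc}
In the setting of Lemma~\ref{factor}(i), let $n=m+m'+1$. Then
\[
\int\pr\sigma_u^m(x)\,\pr\sigma_{\bar u}^{m'}(x')\,du\asymp\frac{\sqrt{(1-x^2)(1-x'^2)}}{n!}\,(x+x')^{2\lfloor n/2\rfloor}.
\]
\end{lemma}

\begin{proof}
The two end letters agree when $n$ is odd and differ when $n$ is even. The terms $\Phi$ of the two states together contribute $\frac{(x+x')_+^n}{n!}\sum_l(\pm1)^l|\xi\xi'|^{2l+1}$, with the plus sign when $n$ is odd. The terms involving $\Phi^*$ are obtained from this by changing the signs of $x$ and $x'$. Summing the series shows that the integral is $\sqrt{(1-x^2)(1-x'^2)}/(2\,n!)$ times
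\[
(x+x')^{n-1}+(x-x')^{n-1}\quad(n\text{ odd}),\qquad\frac{(x+x')^n}{1+xx'}+\frac{(x-x')^n}{1-xx'}\quad(n\text{ even}).
\]
The last fraction is at most $2(x+x')^n$. This is clear if $xx'\le\frac12$, and otherwise it follows from $|x-x'|\le1-xx'$ and $x+x'\ge1$.
\end{proof}

\section{Links}\label{sec:links}

A \df{link} is a word $w$ whose second and penultimate positions are corners (possibly the same one). It records how one run is joined to a later run. It consists of the last two letters of the former, any \df{inner} runs between them, and the first two letters of the latter.

We call the link \df{$m$-good} if there are a measure $\kappa\ge0$ on $[0,1]^2$ and a word $w^\circ$, obtained from $w$ by deleting none, one or both of its end letters, such that
\begin{equation}\label{good}
\ip{f,T_{w^\circ}f'}\asymp\int\pr f(x)\,\pr f'(x')\,\kappa(dx,dx')
\end{equation}
for all states $f,f'$ of margin $m$ belonging to the two outer runs. The constants may depend on $w$ and $m$. We call the end letters of $w^\circ$ \df{terminals}. By linearity and Lemma~\ref{factor}(iii), \eqref{good} extends with the same constants to all mixtures of margin at least $m$.

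\begin{prop}\label{links}
Every link is $m$-good for all sufficiently large $m$.
\end{prop}

\begin{proof}
Primes refer to the second state. Up to symmetry, the only links with fewer than five letters are $123$ and $2132$. For these the second state is the image of a state for the colors $1,2$ under the exchange of $1$ and $3$. So Lemma~\ref{arc} applies to it with $x$ and $y$ exchanged, with $\xi'=(x+it)/(1+y)$ and $R'=\sqrt{1-x^2}$. Note that $|\xi|,y\le R'$ and $|\xi'|,x\le R$. Also, a pairing is four times the corresponding integral over $Q$.

\smallskip\noindent\emph{Case 1: $w=w^\circ=123$.}
Move both states to the middle letter, where they have margin $m+1$. By Lemma~\ref{arc}(i), their product on $Q$ is
\[
\xi\xi'\,xy\,\psi_-(x)\psi_-'(y)+O\bigl((\ve+\ve'+\ve\ve')J\bigr),\qquad J=(1-x^2)(1-y^2)\,\psi_-(x)\psi_-'(y).
\]
By Lemma~\ref{arc}(ii) and the Cauchy--Schwarz inequality, the error integrates to $O(m^{-1/4})\int_QJ$. Next,
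\[
\re\xi\xi'=\frac{xy+t^2}{(1+x)(1+y)}\ge\frac{xy}4 .
\]
Applying Lemma~\ref{arc}(ii) first with $x$ fixed and then with $y$ fixed, we get
\[
\int_Qx^2y^2\,\psi_-\psi'_-\gtrsim\int_Qx^2(1-x^2)\,\psi_-\psi'_-\gtrsim\int_QJ .
\]
So for large $m$ the pairing is comparable to $\int_Q\re(\xi\xi')\,x\psi_-(x)\,y\psi'_-(y)$. By Lemma~\ref{arc}(iii) this has the form \eqref{good}.

\smallskip\noindent\emph{Case 2: $w=2132$ and $w^\circ=13$.}
We pair the exit vector of the first state with the second state. By \eqref{exit} and Lemma~\ref{arc}(i), their product on $Q$ is
\[
\tfrac12(1+\xi^2)\xi'\,x\,\psi_-(x)\psi'_+(y)+O\bigl((\ve+\ve'+\ve\ve')J\bigr),\qquad J=R^2\,\psi_-(x)\psi'_+(y).
\]
Here
\[
\re\,(1+\xi^2)\xi'=\frac{2x(x+x^2+y^2)+2yt^2}{(1+x)^2(1+y)}\ge\frac{x(x+y^2)}4,
\]
and $x^2(x+y^2)\ge R^2/8$ when $x\ge R/2$. We conclude as in Case 1.

\smallskip
Every other link has the form $w=b\,a\,v\,a'b'$ with $v$ nonempty, and we take $w^\circ=ava'$. The pairing is $\ip{g,T_vg'}$, where $g$ and $g'$ are the exit vectors. We will show that for each large fixed $m$,
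\begin{equation}\label{target}
\ip{g,T_vg'}\asymp(\alpha\alpha')^{m+2}(\alpha+\alpha')^k
\end{equation}
for an integer $k\ge-1$ depending on $v$. This is enough. Indeed, by \eqref{crude} and \eqref{gamma}, the profile of a state is $\lesssim\alpha^m\sqrt{1-x}$, vanishes for $1-x\ge\alpha$, and is $\gtrsim\alpha^m\sqrt{1-x}$ for $1-x\le\alpha/2$. So we may take $\kappa$ to have density $\sqrt{(1-x)(1-x')}\,(2-x-x')^k$.

\smallskip\noindent\emph{Case 3: $v$ is a single letter.}
Say $\alpha\le\alpha'$, so that $\lambda\le\lambda'$. Insert the formula of Lemma~\ref{pole} into $\int gg'$. Apart from the prefactors, the main term is $\int_0^1(\lambda\lambda')^{m+1}dx\asymp\alpha/m$, and the error is $O(\alpha/m^2)$. This gives \eqref{target} with $k=-1$.

\smallskip\noindent\emph{Case 4: $v$ is alternating with $n+2\ge3$ letters.}
Relabel the colors so that $v=1212\cdots$, and let $c'$ be its last letter. Both $g$ and $g'$ are odd under $\xi\mapsto-\xi$. By \eqref{modes}, the pairing is $2\iint g\,K\,g'$, taken over the hemispheres centered at $\bp_1$ and $\bp_{c'}$, where
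\[
K=\iota\,\frac{(x_3-x_3')^n}{n!}\,\frac{4\xi\xi'}{\xi'^2-\xi^2}.
\]
Here $\xi'$ is the coordinate of $\bx'$, and $\iota$ is $1$ for odd $n$ and $-i$ for even $n$. The kernel $K$ is bounded.

Let $r$ and $r'$ be the distances of $\bx$ and $\bx'$ from the axes of their hemispheres, and let $k=\lfloor n/2\rfloor$. At $\bp_1$ the differential of $\log\xi$ is $-(dx_3+i\,dx_2)$, and $\xi(\bp_2)=-i$. Therefore $K=\frac2{n!}K_0+O((r+r')^{2k+1})$, where
\[
K_0=\frac{(x_3-x_3')^n}{(x_3-x_3')+i(x_2-x_2')}\quad(n\text{ odd}),\qquad K_0=(x_3-x_3')^n\quad(n\text{ even}).
\]
In both cases $|K_0|\le(r+r')^{2k}$ and $\re K_0\ge0$. By homogeneity, the average of $\re K_0$ with $r$ and $r'$ fixed is $\asymp(r+r')^{2k}$.

The main term of Lemma~\ref{pole} is a function of $r$, with $r^2\asymp\alpha(1-\lambda)$. For fixed $j\ge0$ and large $m$, integration over the hemisphere gives
\[
\int r^j\lambda^{m+1}\asymp(\alpha/m)^{1+j/2},\qquad\int r^j(1-\lambda)\lambda^{m-5}\lesssim m^{-1}(\alpha/m)^{1+j/2}.
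\]
So all the errors are $O(m^{-1/2})$ times the main term, and \eqref{target} follows.

\smallskip\noindent\emph{Case 5: $v$ has two letters or uses all three colors.}
Let $c$ and $c'$ be its end letters. If $c=c'$ then $|v|\ge4$, and the kernel of $T_v$ is continuous. If $c\ne c'$ it is continuous near $(\pm\bp_c,\pm\bp_{c'})$. By Lemma~\ref{pole}, the ratio $\ip{g,T_vg'}/(\ip f\ip{f'})$ tends uniformly to a constant as $m\to\infty$. We obtain \eqref{target} with $k=0$ once we know that this constant is positive.

By \eqref{pure}, the constant is the limit as $n\to\infty$ of
\[
\frac{P(zvz')}{P(z)P(z')}\asymp\frac{B(zvz')}{4^n\binom{2n}n\,n^{|v|-2}},
\]
where $z$ and $z'$ are alternating words of length $n$ that avoid $c$ and $c'$ respectively. Each of $z,z'$ can be deleted in $2^{n-1}$ ways, by repeatedly removing an end letter.

If $c\ne c'$, fix an order of deletion for the interior of $v$, using Lemma~\ref{fill}. Interleave these $|v|-2$ moves arbitrarily with deletions of $z$ and $z'$, and delete $c$ and $c'$ last. The number of orders so obtained has the order of magnitude of the denominator.

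If $c=c'$, write $v=c\,d\,v''c$. By Lemma~\ref{fill} we can delete $v''$. We then delete the first $c$ and the $d$ in immediate succession, which makes $|v|-2$ moves in all. Interleave these as before, leaving the final $c$ until last. The result is valid unless what remains of $z$ ends in $d$ at the time of the double move. For an interleaving that begins with a deletion from $z$, this excludes at most half of the orders. So the limit is positive in this case too.
\end{proof}

\begin{prop}\label{uniform}
For each $d$ there is $m_d$ such that every link with at most $d$ inner runs is $m_d$-good.
\end{prop}

\begin{proof}
We use induction on $d$. There are finitely many links with no inner run, so Proposition~\ref{links} gives $m_0$. Suppose that a link has $d$ inner runs, one of which has at least $2m_{d-1}+5$ letters. The links on either side of that run are $m_{d-1}$-good. Apply Lemma~\ref{factor}(i) between their terminals in that run, and compose the two instances of \eqref{good}. This shows that the whole link is $m_{d-1}$-good. Only finitely many links with $d$ inner runs remain, and Proposition~\ref{links} applies to them.
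\end{proof}

\section{Chains and anchors}\label{sec:chains}

From now on we fix $m=m_{30}$ and $L=2m+5$, and all mixtures have margin at least $m$. A run is \df{long} if it has at least $L$ letters, and \df{short} otherwise. An \df{anchor} consists of $30$ consecutive short runs, bounded by $31$ corners. A \df{chain} is a word with no anchor whose first and last runs are long. Only finitely many links can occur between consecutive long runs of a chain. We fix their terminals and measures, so that the constants in \eqref{good} are uniform.

\begin{lemma}\label{chain}
Let $w$ have no anchor and at least two letters, and let $\sigma$ be a state belonging to its last run. Then $\ip{\sigma',T_w\sigma}\ge0$ for every state $\sigma'$ belonging to its first run. If the first run is long, then $T_w\sigma$ is a mixture. If $w$ is a chain, then $T_w$ is an integral of tensor products of states against a nonnegative measure.
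\end{lemma}

\begin{proof}
For a single run this is Lemma~\ref{factor}. In general, apply Lemma~\ref{factor}(i) between the terminals of each interior long run, and also in the end runs as needed. Each link then contributes a nonnegative factor, by Proposition~\ref{uniform}.
\end{proof}

To cross anchors we need the following bound. Its proof trades compactness against a weak estimate, as in the Doeblin--Fortet and Lasota--Yorke inequalities.

\begin{lemma}\label{norm}
Fix $D\ge4$. If $w$ has a corner in one of the positions $4,\dots,D$, then $\|f_w\|\lesssim P(w)$. If $\bar w$ does too, then $\|T_w\|\lesssim P(w)$. The constants depend only on $D$.
\end{lemma}

\begin{proof}
The first bound follows from the second, since $P(z)f_w=\sum_{a,b}f_{wabz}$ for $z=12312$, by \eqref{rankone}.

For the second we may assume that $w$ is long. Group the long runs between the two given corners into maximal chains. Then select additional single corners from the remaining stretches of short runs. In this way we obtain subwords $v_1,\dots,v_r$, each a chain or a single corner, such that consecutive ones are separated by between $30$ and $60$ short runs. Moreover $v_1$ and $v_r$ lie at bounded distance, at least $3$, from the ends of $w$. Accordingly,
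\[
T_w=B_1C_1B_2\cdots C_{r-1}B_r,
\]
where $C_l$ is a single operator $T_{ab}$ midway between $v_l$ and $v_{l+1}$.

We have $\|B_l\|\lesssim P(v_l)$. This is trivial for a single corner. For a chain, write $T_{v_l}=\int\sigma\otimes\sigma'\,d\nu$ by Lemma~\ref{chain}. Then Lemma~\ref{pole} gives $\|B_l\|\lesssim\int\ip\sigma\ip{\sigma'}\,d\nu=P(v_l)$.

Let $\eta>0$. By compactness and Proposition~\ref{rep}, we can write $C_l=F_l+N_l$, where $\|N_l\|\le\eta$ and $F_l$ is a finite linear combination of operators $f_z\otimes f_{z'}$. Expand $T_w$ according to the first index $i$ and the last index $j$ at which $F$ is chosen, leaving the factors between them unexpanded. If $i<j$, the matrix elements of $B_{i+1}C_{i+1}\cdots B_j$ that arise are probabilities of words containing the subword $v_{ij}$ that stretches from $v_{i+1}$ to $v_j$. Let $v_{ii}$ be empty. The term indexed by $(i,j)$ then has norm at most
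\[
C_\eta\,(C\eta)^{i+r-j}\,P(v_1)\cdots P(v_i)\,P(v_{ij})\,P(v_{j+1})\cdots P(v_r).
\]
By repeated use of Lemma~\ref{glue}, this is at most $C_\eta(C'\eta)^{i+r-j}P(w)$, where $C$ and $C'$ do not depend on $\eta$. The term with no $F$ is bounded in the same way. Take $\eta=1/(2C')$ and sum.
\end{proof}

Let $\cC_{ab}\subset\cH_a$ be the closed convex cone generated by the vectors $f_w$ with $w$ beginning $ab$. We call $f$ \df{$\eta$-regular of type $ab$} if $\|f-g\|\le\eta\ip g$ for some $g\in\cC_{ab}$.

\begin{lemma}\label{positive}
There is $\eta>0$ with the following property. Let $bwb'$ be a link in which $w$ begins with $20$ short runs and ends with $20$ short runs. If $f$ and $f'$ are $\eta$-regular of types $w_1b$ and $w_nb'$, where $n=|w|$, then $\ip{f,T_wf'}\ge0$.
\end{lemma}

\begin{proof}
For $g\in\cC_{w_1b}$ and $g'\in\cC_{w_nb'}$ we claim that
\[
\ip{g,T_wg'}\gtrsim\ip gP(w)\ip{g'},\qquad\|T_wg'\|\lesssim P(w)\ip{g'},\qquad\|T_{\bar w}g\|\lesssim P(w)\ip g .
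\]
It suffices to check this on generators. The first inequality follows from one or two applications of Lemma~\ref{glue}(i). For the second, let $g'=f_z$, and choose a corner $j\le n-3$ of $w$ at bounded distance from $n$. Lemma~\ref{norm}, \eqref{dep} and the reversal of Lemma~\ref{glue}(ii) give
\[
\|T_wf_z\|\lesssim\ip{T_wf_z}\le P(w[1,j])P(z)\lesssim P(w)P(z).
\]
The third is symmetric. Since also $\|T_w\|\lesssim P(w)$, replacing $g,g'$ by $f,f'$ changes the pairing by $O(\eta)\ip gP(w)\ip{g'}$.
\end{proof}

\begin{lemma}\label{regular}
For every $\eta>0$ there is $K$ with the following property. Let $w$ have at least $K$ letters and no anchor, and let it begin with three short runs followed by a long one. Then $T_w\sigma$ is $\eta$-regular of type $w_1w_2$ for every state $\sigma$ belonging to its last run.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples of unbounded length. Along a subsequence, either some run of fixed index has length tending to infinity while the part of $w$ before it is constant, or the number of long runs tends to infinity.

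In the first case, let $z$ be the part of $w$ up to the first letter of that run. By Lemma~\ref{chain} we have $T_w\sigma=T_zh$, where $h$ is a mixture whose margin tends to infinity. By Lemma~\ref{pole}, $T_zh=\ip h(g_\infty+o(1))$ for a fixed vector $g_\infty$. The same holds for the mixtures \eqref{pure}. Hence $g_\infty\in\cC_{w_1w_2}$, and $\ip{g_\infty}>0$ by Lemma~\ref{glue}(ii). So $T_w\sigma$ is eventually $\eta$-regular, which is a contradiction.

In the second case we use a Doeblin argument. We first exhibit mixtures that lie in $\cC_{ab}$, for a run with colors $a,b$. Let $g_0$ be the vector \eqref{pure} with $n=m+1$. Its profile is a multiple of $\sqrt{1-x^2}\,\bigl((1+x)^m+(1-x)^m\bigr)$, so it is $\asymp\sqrt{1-x^2}$. For even $j\ge2m$, let $v=ab\cdots a$ be alternating with $j+3$ letters. Apply $T_v$ to the normalized exit vectors of longer and longer alternating words avoiding $a$. By Lemmas~\ref{factor}(i) and \ref{pole}, the limit is
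\[
\int\sigma_u^{j-m}\,\pr\sigma_{\bar u}^m(0)\,du\ \in\ \cC_{ab}.
\]
By Lemma~\ref{arcarc}, a multiple $g_j$ of this mixture has profile $\asymp\sqrt{1-x^2}\,x^j$.

Now label the last run of $w$ by $0$, and the other long runs by $1,\dots,r$ from right to left. Let $S_i$ be the operator of the subword from the left terminal of run $i$ to the left terminal of run $i-1$. For run $r$, use its first letter as the left terminal. If $h$ is a mixture at run $i-1$, then by Lemma~\ref{factor}(i) and \eqref{good},
\begin{equation}\label{density}
S_ih=\int\sigma_u\,\nu_h(u)\,du,\qquad\nu_h(u)\asymp\int\pr\sigma_{\bar u}\,\pr h\,d\kappa .
\end{equation}
By Lemma~\ref{arcarc}, the mixture $h'=S_ih$ has profile $\asymp\sqrt{1-x^2}\int(x+x')^n\,\pi(dx')$, for some even $n\ge2m$ and some measure $\pi\ge0$. Uniformly in $n$,
\[
(x+x')^n\asymp x'^n+\sum_{\substack{2m\le j\le n\\ j\text{ even}}}\binom njx^jx'^{\,n-j}.
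\]
Indeed, the even terms make up at least half of the binomial sum, and each term with $j<2m$ is at most a constant times the sum of the terms with $j=0$ and $j=2m$. So some nonnegative combination $g$ of the $g_j$ has $\pr g\asymp\pr h'$.

Apply \eqref{density} at the next long run. After rescaling $g$, we have $\beta\nu_{h'}\le\nu_g\le\nu_{h'}$ for a uniform constant $\beta>0$. Thus $S_{i+1}S_ih$ is the sum of a vector in the appropriate cone and a mixture whose density is at most $(1-\beta)\nu_{h'}$. Repeat the argument with this remaining mixture. The operators $S_i$ preserve both the cones and the mixtures. So the vector $f$ at the first letter of run $r$ can be written as $f=g+h$, where $g$ lies in the cone, $h$ is a mixture, and
\[
\ip h\le(1-\beta)^{\lfloor r/2\rfloor}\ip f .
\]
Finally let $z$ consist of the first three runs of $w$. Then $\|T_zh\|\lesssim\ip h$ by Lemma~\ref{pole}, and $\ip{T_zg}\gtrsim\ip g$ by Lemma~\ref{glue}(ii). So $T_w\sigma=T_zf$ is $\eta$-regular for large $r$, which is again a contradiction.
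\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{prop}\label{window}
There is an integer $n$ such that for every word $w$ of length $n$ we can write
\[
T_w=\int f\otimes f'\,\pi_w(df,df'),\qquad\pi_w\ge0,\qquad\int\|f\|\,\|f'\|\,d\pi_w<\infty,
\]
with the following property. If $f'\in\cH_a$ is a right factor for one such word, and $f\in\cH_b$ is a left factor for another, then $\ip{f',T_{azb}f}\ge0$ for every word $z$.
\end{prop}

\begin{proof}
Take $\eta$ from Lemma~\ref{positive} and then $K$ from Lemma~\ref{regular}. Let $K'=2K+200L$.

\smallskip\noindent\emph{Type I: $w$ has a subword of length $K'$ with no anchor.}
The middle $40L$ letters of this subword include $L$ consecutive letters of one run. Apply Lemma~\ref{factor}(i) to the central $2m+3$ of these letters.

\smallskip\noindent\emph{Type II: every subword of length $K'$ has an anchor.}
Let $i$ be the last corner of the first anchor of $w$, and let $j$ be the first corner of its last anchor. Put $v=w[i+2,j-2]$. Then $T_{w[i,j]}=HT_vH'$, where $H$ and $H'$ come from a finite set of Hilbert--Schmidt operators. The operators
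\[
\Delta=\frac{T_v}{P(v)}-\frac{f_v\otimes f_{\bar v}}{P(v)^2}
\]
are uniformly bounded, by Lemma~\ref{norm}. They tend weakly to zero as $n\to\infty$, by Lemma~\ref{memory} and the density in Proposition~\ref{rep}. Hence $H\Delta H'$ tends to zero in trace norm. This means that
\[
T_{w[i,j]}/P(v)=g\otimes g'+\epsilon\sum_lt_l\,h_l\otimes h_l',
\]
where $(t_l)$ is a probability vector, $\|h_l\|,\|h'_l\|\le1$, and $\epsilon\to0$ uniformly in $w$ as $n\to\infty$. Here $g\in\cC_{w_iw_{i+1}}$ and $g'\in\cC_{w_jw_{j-1}}$, and their masses are bounded below by Lemma~\ref{glue}(ii). The right side equals
\[
\sum_l\sum_\pm\frac{t_l}2\,(g\pm\sqrt\epsilon\,h_l)\otimes(g'\pm\sqrt\epsilon\,h'_l).
\]
Fix $n$ so large that all the factors in this sum are $\eta$-regular.

\smallskip
In either type, multiplying by the operators of the remaining letters of $w$ gives a decomposition of $T_w$. To prove positivity, join two such words by $z$. We may assume that the result is proper. Consider the stretch between the two decomposed subwords. If it contains no anchor, then both words are of type I, and Lemma~\ref{chain} applies.

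Otherwise, consider a side of type I. The anchor of the stretch nearest to that side adjoins a long run, and lies at distance at least $K$ from the state. By Lemma~\ref{regular}, the state becomes an $\eta$-regular vector when it is carried three runs into this anchor. On a side of type II we already have an $\eta$-regular vector at the end of an anchor. The word between the two regular vectors begins and ends with at least $24$ short runs, so Lemma~\ref{positive} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks} for the $3$-coloring]
Let $M=n+2$, with $n$ as in Proposition~\ref{window}. By that proposition and \eqref{rankone}, we have $\ip f\ip{f'}\ge0$ for all left factors $f$ and right factors $f'$. Moreover $\int\ip f\ip{f'}\,d\pi_w=P(w)$. So $\ip f\ip{f'}\,\pi_w(df,df')$ is a probability measure on triples $(w,f,f')$.

Give the points $s_j$ independent labels $(w^j,f_j,f'_j)$ with this law, and write the word $w^j$ starting at $s_j$. Given the labels, fill the gaps independently, placing the word $z$ between $w^j$ and $w^{j+1}$ with probability
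\[
\frac{\ip{f_j',\,T_{azb}\,f_{j+1}}}{\ip{f'_j}\ip{f_{j+1}}},
\]
where $a$ is the last letter of $w^j$ and $b$ is the first letter of $w^{j+1}$. These numbers are nonnegative, and they sum to $1$ by \eqref{rankone}. The same identity shows that all the numerators vanish whenever the denominator does.

In the probability of any word $y=w^0z^0w^1\cdots z^{r-1}w^r$ the denominators cancel. Integrating over the labels then leaves $\ip{f_y}=P(y)$. So the output has the required law. Finally, we use $U_j$ to generate both the label at $s_j$ and the randomness for the gap that follows it.
\end{proof}

To pass to four colors we use Tait's device of labelling edges by differences in the Klein group. Identify the four colors with $\Z_2^2$, and the colors $1,2,3$ with its nonzero elements.

\begin{lemma}\label{four}
Let $Y$ be the $3$-coloring. Given $Y$, let $X_0$ be uniform on $\Z_2^2$, and independently let each increment $X_{i+1}-X_i$ be uniform on $\{1,2,3\}\setminus\{Y_i\}$. Then $X$ is the $4$-coloring of \cite{HL}.
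\end{lemma}

\begin{proof}
For $d\in\{1,2,3\}^n$, not necessarily proper, say that $w$ avoids $d$ if $w_i\ne d_i$ for all $i$. Let $Z(d)$ be the probability that $Y_1\cdots Y_n$ avoids $d$. Under the law of $X$, a word with increments $d$ has probability $2^{-n-2}Z(d)$. This is the correct value for $n\le1$.

The $4$-coloring of \cite{HL} is determined by the analogue of \eqref{rec}, with factor $2(\ell+1)$ for words of length $\ell$. Deleting an interior letter merges two increments. So we must show, for $n\ge2$, that
\begin{equation}\label{tait}
(n+2)Z(d)=Z(\hat d_1)+Z(\hat d_n)+\sum_{i\,:\,d_i\ne d_{i+1}}Z(d^i),
\end{equation}
where $d^i$ is $d$ with $d_i,d_{i+1}$ replaced by their sum.

By \eqref{rec} the left side is $\sum_zP(z)N(z)$, where $N(z)$ is the number of ways to insert a letter into $z$ so as to get a proper word avoiding $d$. Let $I_i$ be the indicator that $z$ avoids $\hat d_i$. A letter inserted at position $i$ must differ from $d_i$ and from its neighbors. Hence
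\[
N(z)=I_1+I_n+\sum_{i=1}^{n-1}\bigl(I_i\,\mathbf 1[z_i=d_i]+I_{i+1}\,\mathbf 1[z_i=d_{i+1}]\bigr).
\]
The $i$th summand vanishes if $d_i=d_{i+1}$, and otherwise is the indicator that $z$ avoids $d^i$. This proves \eqref{tait}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks} for the $4$-coloring]
In Lemma~\ref{four}, the $i$th increment is uniform on a coset of $\{0,Y_i\}$. Since $Y_i\ne Y_{i+1}$, the sum of two consecutive increments is uniform on $\Z_2^2$. So, given $Y$, the colors $X_{s_j}$ are iid and uniform. Given these as well, the pieces between them are independent, and the law of each depends only on its end colors and on the part of $Y$ that it covers. We therefore generate $Y$ as above, add an independent uniform color to the label at each $s_j$, and sample these pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The indicators of the bi-infinite sets $\{s_j\}\subset\Z$ with all gaps in $\{M,M+1\}$ form a non-lattice shift of finite type. By \cite[Theorem 3(i)]{HSW}, every such shift supports a finitary factor of an iid process whose coding radius satisfies $\P(R>r)\le1/\tower(c'r)$ for some $c'>0$.

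Take such a random set, and apply Theorem~\ref{blocks} using independent uniform variables attached to the sites. The output has the law of the coloring. Its value at $0$ is determined by the set and the uniform variables within distance $M+1$. So its coding radius exceeds $r+M+1$ with probability at most $(2M+3)/\tower(c'r)$. This proves (i).

For (ii), let $\{s_j\}$ instead be a stationary renewal process with gaps uniform on $\{M,M+1\}$. The law of the labels has an atom, because the word $123123\cdots$ is of type II and its decomposition is countable. The points $s_j$ that carry this atom cut the output into iid words. Their lengths have exponential tails. For each site, record the word containing it and its position in that word. This is a stationary Markov chain on a countable set, and it determines the color. A return time is the total length of the words up to the next occurrence of a given one, so it has an exponential tail.

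Finally, every pair in \eqref{range} has either $k\ge2$ and $q\ge3$, or $k\ge1$ and $q\ge4$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[(i)]
\item What is the least $M$ in Theorem~\ref{blocks}? It is at least $2$, since no coloring is a block-factor. Our proof uses compactness and gives no explicit value.
\item Is there a bijective or probabilistic explanation of the formula in Proposition~\ref{rep}?
\item Does the conclusion of Theorem~\ref{blocks} hold for every stationary $1$-dependent $4$-coloring?
\end{enumerate}

\end{document}
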